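# FILTERED VECTOR SPACES AND ZERO DRIFT FOR KAZHDAN GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract**

By a theorem of Izeki, a Kazhdan group that acts on a proper or finite-dimensional Hadamard space without fixing a point of the space or of its boundary has positive drift. We show that this fails for general Hadamard spaces. We attach a Hadamard space of filtrations to a commensurability class of subspaces, and we let the elementary group $G$ of the Leavitt algebra over a finite field act on two copies of it. The group $G$ has property (T). The action is metrically proper and has no almost fixed point, no fixed point at infinity and no invariant flat. Nevertheless, a word of length $n$ moves the base point by $O(\sqrt n)$, the smallest possible order of growth.

The same group fixes a point in every finite-dimensional Hadamard space. If the field has at least five elements, it also fixes a point in every Hadamard manifold, even one of infinite dimension.

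**Keywords:** CAT(0) spaces, property (T), rate of escape, filtrations, Leavitt algebras.

**MSC-class:** 20F65, 53C23, 22D55, 60B15, 16S88.

**Contents**

1. Introduction
2. Construction of a Hadamard space associated with a commensurability class
3. The elementary group of the Leavitt algebra
4. Action on the space of filtrations
5. Application to random walks, perspectives

Appendix: growth of harmonic orbits

## 1. Introduction

Random walks are a standard tool for studying isometric actions on Hadamard spaces, that is, on complete CAT(0) spaces. Let a countable group act on such a space $X$, and let $w_n=g_1\cdots g_n$ be a random walk with independent steps of law $\mu$. Its *drift*, or rate of escape, is
$$\ell(\mu)=\lim_{n\to\infty}\frac1n\,\mathbf E\,d(o,w_no).$$
When the drift is positive, almost every trajectory follows a geodesic ray, by Karlsson and Margulis [KM].

Izeki [Iz] treated the case of zero drift. Suppose that $X$ is proper or has finite telescopic dimension, that $\mu$ is symmetric and generating with finite second moment, and that no point of $\partial X$ is fixed. Then $\ell(\mu)=0$ implies that the group preserves a flat. A Kazhdan group fixes a point in any flat that it preserves, so he obtains the following alternative.

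> *A Kazhdan group acting on such a space either fixes a point of $X\cup\partial X$ or has positive drift.*

This circle of ideas has since led to fixed point theorems for torsion groups and groups of subexponential growth [IK], [HIJKW].

The finiteness assumption enters Izeki's proof through a compactness principle for horofunctions. It is natural to ask whether Kazhdan groups need it. In any Hadamard space, a harmonic orbit spreads at least like $\sqrt n$ [Gr], [IKN], and affine actions on Hilbert spaces show that this rate occurs. Property (T) excludes those actions. The problem is whether it excludes every slow action without almost fixed points. To our knowledge this had not been decided. We show that it does not, even for proper actions, and that the minimal rate $\sqrt n$ occurs.

The mechanism is a linear version of a familiar one. A group that moves a subset by finite amounts acts on a Hilbert space, and squared distances count the elements moved. Farley [Fa] obtained a proper action of Thompson's group $V$ in this way. A group that moves a *subspace* by finite amounts acts on a Hadamard space, and squared distances count dimensions. Over a finite field, this second situation is compatible with property (T).

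$$*$$

The text has four parts and an appendix. The first part constructs the space and the second studies the group. The third defines the action, and the fourth applies it to random walks.

$$**$$

We now state the results of each part.

• Let $V$ be a vector space. Two subspaces $W,W'$ are *commensurable* if
$$\delta(W,W')=\dim\,(W+W')/(W\cap W')$$
is finite. Section 2 puts a metric on the filtrations whose steps are commensurable with a given subspace $U$.

**Theorem 1.** *There is a Hadamard space $X(V,U)$ that contains the subspaces commensurable with $U$ and in which $d(W,W')^2=\delta(W,W')$. The group of linear automorphisms of $V$ that preserve the commensurability class of $U$ acts on it by isometries.*

In finite dimension this space is a convex part of the vector building of the general linear group. It is also the orthoscheme complex of a subspace lattice, whose CAT(0) property is known [HKS], [CCHO]. We give a short direct proof and claim no novelty for this step.

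• Let $k$ be a finite field with $q$ elements, and let
$$L=k\langle s_0,s_1,t_0,t_1\rangle/(t_is_j=\delta_{ij},\ s_0t_0+s_1t_1=1)$$
be the Leavitt algebra [Le]. Section 3 concerns the group $G\cong\mathrm{EL}_3(L)$.

**Theorem 2.** *The group $G$ is infinite and has property (T). It fixes a point in every isometric action on*

*(i) a Hadamard space of finite topological dimension;*

*(ii) a Hadamard space whose tangent cones embed isometrically in Hilbert spaces, provided $q\ge5$.*

Property (T) is a theorem of Ershov and Jaikin-Zapirain [EJ]. For (i) we use Bridson's Helly-type method [Br]. For (ii) we use the angle estimates of [DJ] and [EJ] in tangent cones, in the manner of Wang [Wa].

• Section 4 contains the main construction. We take $V=L$, and for $U$ the subalgebra generated by $s_0$ and $s_1$.

**Theorem 3.** *The group $G$ acts isometrically on a Hadamard space $X$ with a base point $o$, in such a way that:*

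*(i) $d(o,gho)^2\le d(o,go)^2+d(o,ho)^2$ for all $g,h\in G$;*

*(ii) for every $R$, only finitely many $g\in G$ satisfy $d(o,go)\le R$;*

*(iii) there is a finite subset $K\subset G$ such that*
$$d(o,x)\le19\max_{g\in K}d(x,gx)+8\qquad\text{for all }x\in X.$$

By (iii), the action is non-evanescent in the sense of Monod [Mo].

• Section 5 deduces the answer to the problem above.

**Theorem 4.** *The action of Theorem 3 has the following properties.*

*(i) It fixes no point of $X\cup\partial X$ and preserves no flat, of finite or infinite dimension. For every finite generating set $S$, we have $\inf_x\max_{s\in S}d(x,sx)>0$.*

*(ii) Every probability measure $\mu$ on $G$ with $\sum_g\mu(g)\,d(o,go)<\infty$ has zero drift. In particular, $d(o,g^no)/n\to0$ for every $g\in G$.*

*(iii) If $\mu$ is symmetric with finite generating support, then there is a harmonic orbit of positive energy. Moreover, there are constants $c,C>0$ such that*
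$$c\sqrt n\le\mathbf E\,d(o,w_no)\le C\sqrt n\qquad\text{for all large }n.$$

The same conclusions hold for an action of some torsion-free hyperbolic Kazhdan group (Corollary 1).

$$***$$

We use [BH] for the basic facts on CAT(0) spaces, and [BHV] for the fact that a Kazhdan group fixes a point in every isometric action on a Hilbert space.

## 2. Construction of a Hadamard space associated with a commensurability class

In this section $k$ is any field, $V$ is a $k$-vector space, and $U\subset V$ is a subspace.

### 2.1. Commensurable subspaces

Put $\delta^+(W,W')=\dim W/(W\cap W')$, so that
$$\delta(W,W')=\delta^+(W,W')+\delta^+(W',W).$$
The space $(W\cap W')/(W\cap W'\cap W'')$ embeds in $W'/(W'\cap W'')$. Hence $\delta^+$ satisfies the triangle inequality, and so does $\delta$:
$$\delta(W,W'')\le\delta(W,W')+\delta(W',W'').\tag{1}$$
In particular, commensurability is an equivalence relation. Each class is stable under finite sums and finite intersections.

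### 2.2. Filtrations and splittings

**Definition 1.** A *filtration* is a decreasing family $F=(F^\lambda)_{0<\lambda\le1}$ of subspaces commensurable with $U$ which, for some subdivision $0=\lambda_0<\dots<\lambda_m=1$, is constant on each interval $(\lambda_{j-1},\lambda_j]$.

We write $\mathcal F$ for the set of filtrations, and we identify a subspace with the corresponding constant filtration.

A *window* is a pair $A\subset B$ of subspaces commensurable with $U$. Let $\mathcal F(A,B)$ be the set of filtrations whose steps all lie between $A$ and $B$. Any finite set of filtrations lies in some $\mathcal F(A,B)$, since we can take the intersection and the sum of all their steps.

Fix a window and put $E=B/A$, a space of finite dimension $n$. For $F\in\mathcal F(A,B)$ write $\bar F^\lambda=F^\lambda/A$. A basis $(e_i)$ of $E$ *splits $F$ with weights $a\in[0,1]^n$* if
$$\bar F^\lambda=\operatorname{span}\{e_i:a_i\ge\lambda\}\qquad(0<\lambda\le1).$$
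Conversely, a basis and a vector of weights define a filtration. The next lemma is classical.

**Lemma 1.** *Any two elements of $\mathcal F(A,B)$ are split by a common basis.*

*Proof.* Refine the two filtrations to complete increasing flags $(P_i)$ and $(Q_j)$ of $E$. Let $\sigma(i)$ be the least $j$ such that $P_i\cap Q_j\not\subset P_{i-1}$, and choose $e_i\in(P_i\cap Q_{\sigma(i)})\setminus P_{i-1}$. Then $e_1,\dots,e_i$ is a basis of $P_i$. The number of indices $i$ with $\sigma(i)\le j$ is
$$\sum_i\dim\,(P_i\cap Q_j)/(P_{i-1}\cap Q_j)=\dim Q_j.$$
So the corresponding vectors $e_i$ form a basis of $Q_j$. $\square$

For a subspace $W\subset E$, put
$$\deg_F(W)=\int_0^1\dim(\bar F^\lambda\cap W)\,d\lambda.$$

**Lemma 2.** *Fix a basis of $E$ and a subspace $W$. Then $\deg_F(W)$ is a concave function of the weights of $F$ in this basis.*

*Proof.* Call $I\subset\{1,\dots,n\}$ admissible if the coordinate projection $W\to k^I$ is bijective. We show that
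$$\deg_F(W)=\min_{I\text{ admissible}}\ \sum_{i\in I}a_i,$$
which is concave in $a$.

If $I$ is admissible, then $\bar F^\lambda\cap W$ injects into the span of the $e_i$ with $i\in I$ and $a_i\ge\lambda$. Integrating over $\lambda$ gives $\deg_F(W)\le\sum_{i\in I}a_i$.

For equality, number the basis so that $a_1\le\dots\le a_n$. Choose a basis of $W$ whose vectors have their first nonzero coordinates in distinct positions. These positions form an admissible set $I$. The vector whose first nonzero coordinate is in position $i$ belongs to $\bar F^\lambda$ for all $\lambda\le a_i$. Hence $\deg_F(W)\ge\sum_{i\in I}a_i$. $\square$

### 2.3. The distance

**Definition 2.** For $F,H\in\mathcal F$, put
$$d(F,H)^2=\int_0^1\!\!\int_0^1\Big(\delta(F^\lambda,H^\nu)-\tfrac12\delta(F^\lambda,F^\nu)-\tfrac12\delta(H^\lambda,H^\nu)\Big)\,d\lambda\,d\nu.\tag{2}$$

This formula involves no choice of window. To evaluate it, take a window containing $F$ and $H$, and put
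$$\langle F,H\rangle=\int_0^1\!\!\int_0^1\dim(\bar F^\lambda\cap\bar H^\nu)\,d\lambda\,d\nu=\int_0^1\deg_F(\bar H^\nu)\,d\nu.$$
For subspaces of $E$ we have $\delta(W,W')=\dim W+\dim W'-2\dim(W\cap W')$. Substituting in (2) gives
$$d(F,H)^2=\langle F,F\rangle+\langle H,H\rangle-2\langle F,H\rangle.$$
If one basis splits $F$ and $H$ with weights $a$ and $b$, then $\langle F,H\rangle=\sum a_ib_i$. Therefore
$$d(F,H)^2=\sum_i(a_i-b_i)^2.\tag{3}$$
By Lemma 1, the right side of (2) is thus nonnegative, and it vanishes only if $F=H$.

**Proposition 1.** *The function $d$ is a CAT(0) metric on $\mathcal F$. Each $\mathcal F(A,B)$ is convex, and it is compact if $k$ is finite.*

*Proof.* Let $F_0,F_1\in\mathcal F(A,B)$ be split by one basis, with weights $a$ and $b$. For $0\le t\le1$, let $F_t$ have weights $(1-t)a+tb$. By (3),
$$d(F_t,F_{t'})=|t-t'|\,d(F_0,F_1).$$

Let $H$ be any filtration, and enlarge the window to $A'\subset B'$ so that it contains $H$. Lift the basis to $B/A'$. Complete it by a basis of $A/A'$, with weights $1$, and by lifts of a basis of $B'/B$, with weights $0$. In this basis the weights of $F_t$ are still affine in $t$. Lemma 2 gives
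$$\langle F_t,H\rangle\ge(1-t)\langle F_0,H\rangle+t\langle F_1,H\rangle.$$
We also have the Euclidean identity
$$\langle F_t,F_t\rangle=(1-t)\langle F_0,F_0\rangle+t\langle F_1,F_1\rangle-t(1-t)\,d(F_0,F_1)^2.$$
Together these give
$$d(F_t,H)^2\le(1-t)\,d(F_0,H)^2+t\,d(F_1,H)^2-t(1-t)\,d(F_0,F_1)^2.\tag{4}$$

The left side of (4) is nonnegative. So for $0<t<1$,
$$d(F_0,F_1)^2\le\frac{d(F_0,H)^2}{t}+\frac{d(F_1,H)^2}{1-t}.$$
The infimum of the right side is $(d(F_0,H)+d(F_1,H))^2$, which proves the triangle inequality. Hence $(F_t)$ is a geodesic, and (4) is the CAT(0) inequality.

This geodesic stays in $\mathcal F(A,B)$, which is therefore convex. If $k$ is finite, then $E$ has finitely many bases, and $\mathcal F(A,B)$ is a finite union of isometric copies of $[0,1]^n$. $\square$

*Proof of Theorem 1.* Let $X(V,U)$ be the completion of $\mathcal F$. It is a Hadamard space by Proposition 1. For constant filtrations, (2) reads $d(W,W')^2=\delta(W,W')$. A linear automorphism that preserves the class of $U$ permutes $\mathcal F$ and preserves (2), so it extends to an isometry of the completion. $\square$

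**Example.** Suppose that a basis of $V$ contains a basis of $U$. The filtrations split by this basis form a convex subset of a Hilbert space. This recovers the construction attached to a commensurated subset.

## 3. The elementary group of the Leavitt algebra

From now on $k$ is finite, with $q$ elements.

### 3.1. Prefix codes and elementary matrices

For a binary word $\alpha=i_1\cdots i_m$, put
$$s_\alpha=s_{i_1}\cdots s_{i_m},\qquad t_\alpha=t_{i_m}\cdots t_{i_1}.$$
Two words are *incomparable* if neither is a prefix of the other. The defining relations give
$$t_\alpha s_{\alpha\gamma}=s_\gamma,\qquad t_{\alpha\gamma}s_\alpha=t_\gamma,\qquad t_\alpha s_\beta=0\ \text{ if }\alpha,\beta\text{ are incomparable}.\tag{5}$$
Hence the elements $s_\alpha t_\beta$ span $L$.

The algebra $L$ is $\mathbf Z$-graded by $\deg s_i=1$ and $\deg t_i=-1$. It has a $k$-linear anti-involution $*$ that exchanges $s_i$ and $t_i$. It acts on the vector space with basis $\{0,1\}^{\mathbf N}$ by $s_i\omega=i\omega$ and $t_i(j\omega)=\delta_{ij}\omega$.

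A *code* is a set of words obtained from $\{0,1\}$ by finitely many replacements of a word $\alpha$ by the two words $\alpha0,\alpha1$. Any two incomparable words belong to a common code. For a code $C$ we have $\sum_{\alpha\in C}s_\alpha t_\alpha=1$. So the map
$$\Theta_C:M_C(L)\to L,\qquad(r_{\alpha\beta})\mapsto\sum_{\alpha,\beta\in C}s_\alpha r_{\alpha\beta}t_\beta$$
is an isomorphism of algebras, with inverse $r\mapsto(t_\alpha rs_\beta)$.

For incomparable words $\alpha,\beta$ and $r\in L$, put
$$e_{\alpha,\beta}(r)=1+s_\alpha rt_\beta.$$
These are the images of the elementary matrices. They are additive in $r$, so they have finite order. For pairwise incomparable words they satisfy
$$[e_{\alpha,\beta}(r),e_{\beta,\gamma}(r')]=e_{\alpha,\gamma}(rr').\tag{6}$$

**Lemma 3.** *The group $\Theta_C(\mathrm{EL}_C(L))$ does not depend on the code $C$.*

*Proof.* Let $C'$ be obtained from $C$ by replacing $\alpha$ with $\alpha0,\alpha1$, and let $\beta\in C\setminus\{\alpha\}$. One inclusion follows from
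$$e_{\alpha,\beta}(r)=e_{\alpha0,\beta}(t_0r)\,e_{\alpha1,\beta}(t_1r),\qquad e_{\beta,\alpha}(r)=e_{\beta,\alpha0}(rs_0)\,e_{\beta,\alpha1}(rs_1).$$
For the other, we have $e_{\alpha i,\beta}(r)=e_{\alpha,\beta}(s_ir)$ and $e_{\beta,\alpha i}(r)=e_{\beta,\alpha}(rt_i)$. By (6), the elements $e_{\alpha0,\alpha1}(r)$ and $e_{\alpha1,\alpha0}(r)$ are commutators of these. $\square$

**Definition 3.** We denote this subgroup of $L^\times$ by $G$.

It contains every $e_{\alpha,\beta}(r)$. Since $e_{\alpha,\beta}(r)^*=e_{\beta,\alpha}(r^*)$, the map $\theta(g)=(g^*)^{-1}$ is an automorphism of $G$.

Put $M=\operatorname{span}_k\{1,s_0,s_1,t_0,t_1\}$. If $|C|\ge3$, then (6) shows that $G$ is generated by the finite set
$$S_C=\{e_{\alpha,\beta}(r):\alpha\ne\beta\in C,\ r\in M\}.$$
The group is infinite, since the elements $e_{0,1}(s_0^n)$ send the sequence $111\ldots$ to distinct vectors.

By [EJ, Theorem 1.1], $\mathrm{EL}_n(R)$ has property (T) for every finitely generated unital ring $R$ and every $n\ge3$. Thus $G\cong\mathrm{EL}_3(L)$ has property (T).

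### 3.2. Fixed points in finite dimension

We use two facts from [Br]. Let $Z$ be a Hadamard space of topological dimension at most $m$.

**(H)** If any $m+1$ members of a finite family of closed convex subsets of $Z$ have a common point, then the whole family has a common point.

**(B)** Let $T_0,\dots,T_m$ be conjugate finite subsets of $\operatorname{Isom}(Z)$ such that $T_i$ commutes with $T_j$ for $i\ne j$. If every element of $T_0$ has a fixed point, then $T_0$ has a common fixed point.

*Proof of Theorem 2 (i).* For a nonempty word $\alpha$, the map
$$\iota_\alpha(g)=1-s_\alpha t_\alpha+s_\alpha gt_\alpha$$
is a homomorphism that sends $e_{\beta,\gamma}(r)$ to $e_{\alpha\beta,\alpha\gamma}(r)$. Put $G_\alpha=\iota_\alpha(G)\subset G$.

If $\alpha$ and $\beta$ are incomparable, then $G_\alpha$ and $G_\beta$ commute. Moreover, the element
$$u_{\beta,\alpha}=e_{\beta,\alpha}(1)\,e_{\alpha,\beta}(-1)\,e_{\beta,\alpha}(1)=1-s_\alpha t_\alpha-s_\beta t_\beta+s_\beta t_\alpha-s_\alpha t_\beta$$
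satisfies $u_{\beta,\alpha}s_\alpha=s_\beta$ and $t_\alpha u_{\beta,\alpha}^{-1}=t_\beta$. So it conjugates $\iota_\alpha$ to $\iota_\beta$.

Let $G$ act on $Z$, and let $S$ be a finite generating set made of elements of finite order. Every nonempty word belongs to a family $\alpha_0,\dots,\alpha_m$ of pairwise incomparable words. Applying (B) to the sets $\iota_{\alpha_i}(S)$ shows that every $G_\alpha$ has a fixed point.

Now take a code $C$ with $|C|\ge2m+3$. Any $m+1$ elements of $S_C$ involve words $\alpha_1,\dots,\alpha_l\in C$ with $l\le2m+2$. Choose another word $\beta\in C$, and pairwise incomparable words $\beta_1,\dots,\beta_l$ that begin with $\beta$. The product $\prod_iu_{\beta_i,\alpha_i}$ conjugates $e_{\alpha_i,\alpha_j}(r)$ to $e_{\beta_i,\beta_j}(r)\in G_\beta$. So the $m+1$ elements have a common fixed point. By (H), so does $S_C$, and hence so does $G$. $\square$

### 3.3. Fixed points when the tangent cones are Hilbertian

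Number the words of a three-element code $1,2,3$, and put
$$H_1=e_{1,2}(M),\qquad H_2=e_{2,3}(M),\qquad H_3=e_{3,1}(M).$$
By (6) these subgroups generate $G$, and any two of them generate a finite group. The next two lemmas concern $N=\langle H_1,H_2\rangle$. By cyclic symmetry they also hold for the other two pairs.

Put $\varepsilon=q^{-1/2}$. The first lemma is an estimate from [EJ], whose proof we recall.

**Lemma 4.** *In an orthogonal or unitary representation of $N$ without nonzero invariant vectors, let $v$ be fixed by $H_1$ and $v'$ by $H_2$. Then $|\langle v,v'\rangle|\le\varepsilon\|v\|\|v'\|$.*

*Proof.* We may complexify. Let $P_i$ be the average over $H_i$. We must show that $\|P_2P_1\|\le\varepsilon$.

The elements $e_{1,3}(xy)$, for $x,y\in M$, generate a central subgroup of $N$. After an orthogonal decomposition, we may assume that it acts by a character $\chi$. If $\chi$ is trivial, then $P_1$ and $P_2$ commute, so $P_2P_1=0$.

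Suppose that $\chi$ is nontrivial. The set
$$M_0=\{y\in M:\chi(e_{1,3}(xy))=1\text{ for all }x\in M\}$$
is a proper $k$-subspace of $M$. For $y\notin M_0$, the element $e_{2,3}(y)$ sends $H_1$-fixed vectors to eigenvectors for a nontrivial character of $H_1$. Hence $P_1e_{2,3}(y)P_1=0$. It follows that
$$\|P_2P_1\|^2=\|P_1P_2P_1\|\le|M_0|/|M|\le1/q.\qquad\square$$

Let $G$ act on a Hadamard space $Z$ whose tangent cones embed isometrically in Hilbert spaces.

**Lemma 5.** *If $x$ is fixed by $H_1$ and $y$ by $H_2$, then there is a point $z$ fixed by $N$ such that*
$$(1-\varepsilon)\big(d(x,z)^2+d(y,z)^2\big)\le d(x,y)^2.$$

*Proof.* Let $\nu$ be the average of the uniform measures on the orbits $Nx$ and $Ny$. Its barycentre $z$ is fixed by $N$. Embed the tangent cone at $z$ in a Hilbert space, with apex at $0$. The action of $N$ on the cone preserves inner products, so it extends to an orthogonal representation on the closed linear span. The map $\log_z$ is equivariant and $1$-Lipschitz, and $\|\log_zp\|=d(z,p)$.

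Since $z$ minimizes $\int d(\cdot,p)^2\,d\nu(p)$, the first variation formula gives
$$\int\langle\log_zp,\log_zp'\rangle\,d\nu(p)\le0\qquad\text{for every }p'\in Z.$$
Integrating over $p'$ with respect to $\nu$ gives $\int\log_zp\,d\nu(p)=0$.

Put $v=\log_zx$ and $v'=\log_zy$, and let $P$ be the average over $N$. We have just shown that $Pv=-Pv'$. By Lemma 4,
$$\langle v,v'\rangle=-\|Pv\|^2+\langle v-Pv,v'-Pv'\rangle\le\varepsilon\|v\|\|v'\|.$$
Therefore
$$d(x,y)^2\ge\|v-v'\|^2\ge(1-\varepsilon)\big(\|v\|^2+\|v'\|^2\big).\qquad\square$$

*Proof of Theorem 2 (ii).* For $q\ge5$ we have $\rho=(2-2\varepsilon)^{-1/2}<1$. Start with a triple $(z_1,z_2,z_3)$ such that $z_i$ is fixed by both groups $H_j$ with $j\ne i$. Let $c$ be the length of its shortest side.

Replace the vertex opposite that side by the point given by Lemma 5. The new triple has the same invariance properties. Its diameter is at most $2c$, and its shortest side has length at most $\rho c$.

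Iterating gives triples whose diameters decrease geometrically, and consecutive triples share two vertices. They converge to a single point, which is fixed by $H_1$, $H_2$ and $H_3$. $\square$

## 4. Action on the space of filtrations

### 4.1. Construction

Let $U\subset L$ be the span of the $s_\alpha$, including $s_\varnothing=1$. It is a subalgebra. Let $J_m$ be the span of the $s_\alpha$ with $|\alpha|\ge m$. It is a two-sided ideal of $U$ of finite codimension, and $J_mJ_1=J_{m+1}$.

**Lemma 6.** *For every $r\in L$ there is an $m$ with $rJ_m\subset U$. For every $g\in G$, the subspace $gU$ is commensurable with $U$.*

*Proof.* Write $r$ as a linear combination of elements $s_\alpha t_\gamma$ with $|\gamma|\le m$. By (5), $rJ_m\subset U$. Hence $(rU+U)/U$ has finite dimension. The second assertion follows from
$$\delta(U,gU)=\dim\,(gU+U)/U+\dim\,(g^{-1}U+U)/U.\qquad\square$$

By Theorem 1, left multiplication gives an isometric action of $G$ on $Y=X(L,U)$. This action is not proper, since $e_{0,1}(r)$ fixes $U$ up to a bounded error for all $r\in U$. We correct this with the automorphism $\theta$.

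**Definition 4.** Let $X=Y\times Y$ with the $\ell^2$ product metric, the base point $o=(U,U)$, and the action
$$g\cdot(y,y')=(gy,\theta(g)y').$$

Then
$$d(o,go)^2=\delta(U,gU)+\delta(U,\theta(g)U).\tag{7}$$
Together with (1), this proves Theorem 3 (i).

### 4.2. Properness

**Lemma 7.** *Let $R\ge0$ be an integer. If $g\in G$ and $\delta(U,gU)\le R$, then $gJ_R\subset U$.*

*Proof.* The quotient $Q=(gU+U)/U$ is a right $U$-module of dimension at most $R$. By Lemma 6, $QJ_m=0$ for large $m$. If two consecutive terms of the chain
$$Q\supset QJ_1\supset QJ_2\supset\cdots$$
are equal, then all later terms are equal to them, so they are zero. The chain therefore decreases strictly until it vanishes. Hence $QJ_R=0$. $\square$

*Proof of Theorem 3 (ii).* Suppose that $d(o,go)^2\le R$, with $R\ge1$ an integer. By (7),
$$\delta(U,gU)\le R,\qquad\delta(U,g^*U)=\delta(\theta(g)U,U)\le R.$$
Let $\alpha,\beta$ be words of length $R$. Lemma 7 gives $gs_\beta\in U$ and $g^*s_\alpha\in U$. The second relation means that $t_\alpha g\in U^*$, where $U^*$ is the span of the $t_\gamma$.

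Let $U_R$ be the span of the $s_\gamma$ with $|\gamma|\le R$. By (5), the element $c_{\alpha\beta}=t_\alpha gs_\beta$ lies in both
$$t_\alpha U\subset U+U_R^*\qquad\text{and}\qquad U^*s_\beta\subset U^*+U_R.$$
Write $c_{\alpha\beta}=u+a=u'+b$, with $u\in U$, $a\in U_R^*$, $u'\in U^*$ and $b\in U_R$. Then $u-b=u'-a$ lies in $U\cap U^*$, which equals $k$ by the grading.

So $c_{\alpha\beta}$ belongs to the finite set $U_R+U_R^*$. Since
$$g=\sum_{|\alpha|=|\beta|=R}s_\alpha c_{\alpha\beta}t_\beta,$$
there are only finitely many possibilities for $g$. $\square$

### 4.3. Growth of the displacement

We have $L=s_0L\oplus s_1L$, and left multiplication by each $s_i$ is injective. Also $U=k+s_0U+s_1U$. So for $F,F'\in\mathcal F$ we can define a filtration $F\boxplus F'$ by
$$(F\boxplus F')^\lambda=s_0F^\lambda\oplus s_1F'^\lambda.$$
The function $\delta$ is additive on direct sums. By (2),
$$d(F\boxplus F',H\boxplus H')^2=d(F,H)^2+d(F',H')^2,\qquad d(U,U\boxplus U)\le1.\tag{8}$$
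In particular, the map $F\mapsto F\boxplus F$ multiplies distances by $\sqrt2$. A point that this map moves only slightly must therefore be close to $U$. We detect such points with finite subgroups of $G$.

For a code $C$, let $K_C=\Theta_C(\mathrm{SL}_C(k))$. This is a finite subgroup of $G$, and $\theta(K_C)=K_C$.

**Lemma 8.** *Let $F\in\mathcal F$ satisfy $d(F,gF)\le\eta$ for all $g\in K_C$. Then there is a filtration $P$ such that $F$ is within distance $\eta$ of the filtration $\big(\bigoplus_{\alpha\in C}s_\alpha P^\lambda\big)_\lambda$.*

*Proof.* Let $A$ and $B$ be the intersection and the sum of all steps of the filtrations in the orbit $K_CF$. By Proposition 1, $\mathcal F(A,B)$ is a compact CAT(0) space, and it is preserved by $K_C$. The circumcentre $H\in\mathcal F(A,B)$ of the orbit is fixed by $K_C$, and $d(F,H)\le\eta$.

Each $H^\lambda$ is stable under $e_{\alpha,\beta}(1)-1=s_\alpha t_\beta$ for $\alpha\ne\beta$ in $C$. Taking products, it is stable under $s_\alpha t_\beta$ for all $\alpha,\beta\in C$. Hence $P^\lambda=t_\alpha H^\lambda$ does not depend on $\alpha\in C$, and
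$$H^\lambda=\bigoplus_{\alpha\in C}s_\alpha P^\lambda.$$
Both $H^\lambda$ and $\bigoplus_\alpha s_\alpha U$ are commensurable with $U$. By additivity of $\delta$, so is $P^\lambda$. $\square$

Put $K=K_{\{0,1\}}\cup K_{\{0,10,11\}}$.

**Proposition 2.** *Every $y\in Y$ satisfies*
$$d(U,y)\le13\max_{g\in K}d(y,gy)+5.$$

*Proof.* By continuity we may assume that $y=F\in\mathcal F$. Let $\eta$ be the maximum in the statement. Apply Lemma 8 to the two codes. We obtain filtrations $P$ and $Q$ with
$$d(F,P\boxplus P)\le\eta,\qquad d\big(F,Q\boxplus(Q\boxplus Q)\big)\le\eta.$$
By (8),
$$d(P,Q)^2+d(P,Q\boxplus Q)^2\le4\eta^2.$$
The Cauchy–Schwarz inequality then gives
$$d(P,P\boxplus P)\le d(P,Q\boxplus Q)+\sqrt2\,d(P,Q)\le2\sqrt3\,\eta.$$
Using (8) again,
$$\sqrt2\,d(P,U)=d(P\boxplus P,U\boxplus U)\le2\sqrt3\,\eta+d(P,U)+1.$$
Hence $d(P,U)\le(1+\sqrt2)(2\sqrt3\,\eta+1)$. Finally,
$$d(F,U)\le\eta+\sqrt2\,d(P,U)+1\le\eta+(2+\sqrt2)(2\sqrt3\,\eta+1)+1\le13\eta+5.\qquad\square$$

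*Proof of Theorem 3 (iii).* Let $x\in X$ and $\eta=\max_{g\in K}d(x,gx)$. Since $\theta(K)=K$, Proposition 2 applies to both coordinates of $x$. Thus
$$d(o,x)\le\sqrt2\,(13\eta+5)\le19\eta+8.\qquad\square$$

## 5. Application to random walks, perspectives

### 5.1. Drift and harmonic orbits

Let $\mu$ be a symmetric probability measure on $G$ with finite generating support. The *energy* of a point is
$$\mathcal E(x)=\sum_g\mu(g)\,d(x,gx)^2.$$
The orbit of a minimizer of $\mathcal E$ is called *harmonic*.

In a Hadamard space, a decreasing family of nonempty bounded closed convex sets has nonempty intersection (see [Mo]). So a continuous convex function with bounded sublevel sets attains its infimum.

*Proof of Theorem 4.*

(i) The group is infinite and the action is proper, so no point of $X$ is fixed. An invariant flat would contain a fixed point by property (T), so there is no invariant flat. If a point of $\partial X$ were fixed, then every element of $K$ would have bounded displacement along a ray towards it. This contradicts Theorem 3 (iii).

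Let $S$ be a finite generating set. The elements of $K$ have bounded word length in $S$. By Theorem 3 (iii), the convex function $x\mapsto\max_{s\in S}d(x,sx)$ has bounded sublevel sets. It attains its infimum, which is positive because there is no fixed point.

(ii) Put $d_i=d(o,g_io)$. By Theorem 3 (i), for every $T>0$,
$$d(o,w_no)\le\Big(\sum_{i=1}^nd_i^2\Big)^{1/2}\le T\sqrt n+\sum_{i=1}^nd_i\,\mathbf 1_{\{d_i>T\}}.\tag{9}$$
Hence $\ell(\mu)\le\mathbf E\big(d_1\mathbf 1_{\{d_1>T\}}\big)$, which tends to $0$ as $T\to\infty$. Taking for $\mu$ a Dirac mass gives the assertion on powers.

(iii) As in (i), the convex function $\mathcal E$ has bounded sublevel sets. So it has a minimizer $z$, and $\mathcal E(z)>0$. By (9), there are constants $C,C'$ such that almost surely
$$d(o,w_no)\le C\sqrt n,\qquad d(z,w_nz)\le C'\sqrt n.$$
Proposition 3 of the appendix gives $\mathbf E\,d(z,w_nz)^2\ge n\,\mathcal E(z)$. Therefore
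$$\mathbf E\,d(z,w_nz)\ge\frac{\mathcal E(z)}{C'}\sqrt n.$$
Replacing $z$ by $o$ changes the left side by at most $2d(o,z)$, which gives the lower bound. $\square$

**Corollary 1.** *There is a torsion-free hyperbolic group with property (T) that has an action on a Hadamard space satisfying the three conclusions of Theorem 4.*

*Proof.* By [Co], every discrete group with property (T) is a quotient of a torsion-free hyperbolic group with property (T). Apply this to $G$, and let the hyperbolic group act on $X$ through $G$. Generating sets and measures push forward to $G$, so Theorem 4 applies. $\square$

**Remark.** The action in Corollary 1 is not proper. For $G$ itself, Theorems 2 and 3 show that a group can act properly on a Hadamard space while fixing a point in every finite-dimensional one and in every one with Hilbertian tangent cones.

### 5.2. Perspectives

Two questions are left open.

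First, by Theorem 2 (ii), the tangent cones of $X$ are not all Hilbertian when $q\ge5$. We do not know whether Izeki's alternative holds for Kazhdan groups acting without almost fixed points on infinite-dimensional Hadamard manifolds.

Second, Theorem 4 concerns one action of $G$. We do not know whether some Kazhdan group has an action without fixed point on a Hadamard space while all of its actions on Hadamard spaces have zero drift.

## Appendix: growth of harmonic orbits

The following inequality is due to Gromov [Gr]; see also [IKN]. It shows that the exponent $1/2$ in Theorem 4 cannot be lowered, for any group and any Hadamard space. We include a proof.

**Proposition 3.** *Let a group act isometrically on a CAT(0) space, let $\mu$ be a finitely supported symmetric probability measure, and let $z$ minimize the energy. Then $\mathbf E\,d(z,w_nz)^2\ge n\,\mathcal E(z)$ for all $n$.*

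*Proof.* Any four points satisfy
$$d(p,r)^2+d(p',r')^2\le d(p,p')^2+d(p',r)^2+d(r,r')^2+d(r',p)^2.\tag{10}$$
To see this, let $m$ be the midpoint of $p$ and $r$, write $d(p',r')^2\le2d(p',m)^2+2d(r',m)^2$, and apply the CAT(0) inequality to both terms.

Fix a point $y$, put $D=d(z,y)$, and let $(z_t)_{0\le t\le1}$ be the geodesic from $z$ to $y$. Put
$$f(x)=\sum_g\mu(g)\,d(x,gz)^2.$$
Apply (10) to $p=z$, $r=gz$, $p'=z_t$, $r'=gz_t$, and average over $g$. Since $\mu$ is symmetric and $z$ is a minimizer,
$$2\,\mathcal E(z)\le\mathcal E(z)+\mathcal E(z_t)\le2f(z_t)+2t^2D^2.$$
The CAT(0) inequality also gives
$$f(z_t)\le(1-t)\,\mathcal E(z)+t\,f(y)-t(1-t)D^2.$$
Combining the two and dividing by $t$, we get $f(y)\ge\mathcal E(z)+(1-2t)D^2$. Letting $t\to0$ yields
$$f(y)\ge\mathcal E(z)+d(y,z)^2.$$

Take $y=w_n^{-1}z$ and then expectations:
$$\mathbf E\,d(z,w_{n+1}z)^2\ge\mathbf E\,d(z,w_nz)^2+\mathcal E(z).$$
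The proposition follows by induction. $\square$
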